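\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Automatic continuity by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\W}{\mathcal{W}}
\newcommand{\HEG}{\mathbf{HEG}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\keywords{slender group, limiting sequence pair, topological monoid, Baire category, Hawaiian earring}
\subjclass[2020]{Primary 54H11, 54E52; Secondary 22A15}

\begin{abstract}
We give a short proof of the theorem of Conner and Corson that groups with a limiting sequence pair are n-slender, cm-slender and lcH-slender. The three conclusions are instances of one statement about topological monoids, and that statement follows from a single application of the Baire category theorem.
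\end{abstract}

\maketitle

\section{Introduction}

A homomorphism into a group with few roots tends to kill all small elements of its domain. Specker \cite{Sp} found this for the domain $\mathbb{Z}^{\N}$, Higman \cite{H} for unrestricted free products, and Dudley \cite{D} for completely metrizable and locally compact groups. Conner and Corson \cite{CC} isolated a condition on the target which accounts for many such results. The purpose of this note is to simplify the proof of their main theorem.

Let $\N=\{1,2,\ldots\}$, and for a subset $S$ of a group $G$ write $\sqrt[k]{S}=\{g\in G\mid g^k\in S\}$. Subsets $F_1\subseteq F_2\subseteq\cdots$ of $G$ and numbers $k_1,k_2,\ldots\in\N$ form a \emph{limiting sequence pair} when
\begin{enumerate}
\item every translate $gF_j$, with $g\in G$, lies in some $F_i$;
\item $\sqrt[k_i]{F_i}=\{1_G\}$ for all $i$;
\item $\sqrt[k_m]{F_i}\subseteq F_i$ whenever $m\leq i$.
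\end{enumerate}
The $F_i$ then cover $G$, since $1_G\in F_1$ by (2) and so $g\in gF_1$. One calls $G$ \emph{cm-slender} (respectively \emph{lcH-slender}) when all homomorphisms to $G$ from completely metrizable (respectively locally compact Hausdorff) groups have open kernel. The analogous property for the Hawaiian earring group is Eda's \emph{n-slenderness} \cite{E}, recalled in Section \ref{proofA}. Homomorphisms are never assumed to be continuous.

\begin{bigtheorem}[Conner and Corson \cite{CC}]\label{main}
If $G$ admits a limiting sequence pair, then $G$ is n-slender, cm-slender and lcH-slender.
\end{bigtheorem}

It is checked in \cite{CC} that the hypothesis holds for, among others, torsion-free word hyperbolic groups, Baumslag--Solitar groups and Thompson's group $F$. We obtain Theorem \ref{main} from the statement below. A \emph{topological monoid} is a monoid with a topology making multiplication jointly continuous, and $\ker(\phi)$ means $\phi^{-1}(1_G)$.

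\begin{bigtheorem}\label{monoid}
Let $G$ be a group with a limiting sequence pair, and let $M$ be a topological monoid which is completely metrizable or locally compact Hausdorff. Then the kernel of every homomorphism $\phi:M\to G$ contains a neighborhood of $1_M$.
\end{bigtheorem}

The proof of Theorem \ref{main} in \cite{CC} follows Higman and Dudley in building an element
\[
h_1(h_2(h_3(\cdots)^{m_3})^{m_2})^{m_1}
\]
whose image can lie in no $F_i$. The exponents come from a recursively chosen triangular array. The element is built three times: as an infinite word, as a limit controlled by simultaneous Cauchy estimates, and as a point in a chain of compact sets. Related later arguments \cite[Section 3]{CK}, \cite{CCK} also construct such elements separately for each kind of domain. Corson and Varghese \cite{CV} showed that lcH-slenderness follows from either of the other two properties, but their proof rests on the structure theory of locally compact groups.

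Two observations let us dispense with all three constructions. First, there is no need to design one system of equations $y_r=h_ry_{r+1}^{m_r}$ and solve it. All such systems, together with their solutions, form a closed subspace of a product and hence a Baire space. The only points of it that we have to exhibit are those with $y_r=1_M$ for large $r$. Second, the resulting argument takes no inverses in the domain. It therefore applies to the monoid of \emph{unreduced} infinite words, which is completely metrizable and maps onto the Hawaiian earring group.

The equations are those of \cite{H} and \cite{D}, and the way (1)--(3) are used to undo one equation is taken from \cite{CC}. Category arguments have been applied to $\mathbb{Z}^{\N}$ by Blass and Irwin \cite{BI}. Slutsky, Sodin and Wennman \cite[Appendix B]{SSW} note that Dudley's proof for groups does not need inversion to be continuous. Inverse limits of semigroups of words have been used to describe wild fundamental groups, for instance in \cite{ADTW}.

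We prove Theorem \ref{monoid} in Section \ref{proofB} and deduce Theorem \ref{main} in Section \ref{proofA}. Section \ref{conclusion} contains some remarks and a question.

\section{Proof of Theorem \ref{monoid}}\label{proofB}

The Baire category theorem states that complete metric spaces and compact Hausdorff spaces are Baire spaces \cite[Theorem 48.2]{M}. If a nonempty Baire space is covered by countably many arbitrary subsets, then one of them is dense in some nonempty open set. We use the theorem in the following standard form.

\begin{lemma}\label{baire}
If $Y$ is completely metrizable or locally compact Hausdorff, then every closed subspace $X$ of $Y^{\N}$ is a Baire space.
\end{lemma}

\begin{proof}
In the first case $X$ is completely metrizable. In the second, let $Y^+$ be the one-point compactification of $Y$ and let $K$ be the closure of $X$ in $(Y^+)^{\N}$. Then $X=K\cap Y^{\N}$ is a dense $G_\delta$ subset of the compact Hausdorff space $K$, and so is Baire.
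\end{proof}

\begin{proof}[Proof of Theorem \ref{monoid}]
The sets $A_j=\phi^{-1}(F_j)$ cover $M$. Let $T$ be the set of all maps $M\to M$ of the form $x\mapsto hx^{k_m}$, where $h\in M$ and $m\in\N$. These maps are continuous, and for every $j$ the following hold.
\begin{enumerate}[(a)]
\item For each $t\in T$ there is an $i$ with $t^{-1}(A_j)\subseteq A_i$.
\item For each $h\in M$ there is a $t\in T$ with $t(1_M)=h$ and $t^{-1}(A_j)\subseteq\ker(\phi)$.
\end{enumerate}
Indeed, by (1) we have $\phi(h)^{-1}F_j\subseteq F_i$ for all large $i$, and then $hx^{k_m}\in A_j$ implies $\phi(x)\in\sqrt[k_m]{F_i}$. Taking $i\geq m$ gives (a) by (3), and taking $m=i$ gives (b) by (2).

Give $T$ the discrete topology and put
\[
X=\{(y_r,t_r)_{r\in\N}\in(M\times T)^{\N}\mid y_r=t_r(y_{r+1})\text{ for all }r\}.
\]
This set is closed, because $M$ is Hausdorff and evaluation $M\times T\to M$ is continuous. So $X$ is Baire, by Lemma \ref{baire} with $Y=M\times T$. Moreover,
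\begin{equation}\tag{$*$}
\text{any }t_1,\ldots,t_n\in T\text{ occur in a point of }X\text{ with }y_{n+1}=1_M.
\end{equation}
To see this, set $y_r=1_M$ and $t_r(x)=x^{k_1}$ for $r>n$, and let the equations define $y_n,\ldots,y_1$. In particular $X$ is nonempty.

Hence there are a $j$ and a nonempty open set $O\subseteq X$ in which the points with $y_1\in A_j$ are dense. Once $t_1,\ldots,t_{n-1}$ are fixed, the coordinates $y_1,\ldots,y_{n-1}$ are continuous functions of $y_n$. So after shrinking $O$ we may assume that
\[
O=\{(y_r,t_r)_r\in X\mid t_1=s_1,\ \ldots,\ t_{n-1}=s_{n-1},\ y_n\in U\}
\]
for some $n$, some $s_1,\ldots,s_{n-1}\in T$ and some nonempty open $U\subseteq M$. Applying (a) to $s_1,\ldots,s_{n-1}$ in turn gives an $i$ such that, on $O$, the condition $y_1\in A_j$ implies $y_n\in A_i$. Thus the points with $y_n\in A_i$ are dense in $O$.

Let $h\in U$. By (b), choose $t(x)=hx^{k_m}$ with $t^{-1}(A_i)\subseteq\ker(\phi)$. The part of $O$ on which $t_n=t$ is open, and it is nonempty by $(*)$ because $t(1_M)=h\in U$. It therefore contains a point with $y_n=t(y_{n+1})\in A_i$. At this point $\phi(y_{n+1})=1_G$, so $\phi(h)=\phi(y_n)\in F_i$. As $h\in U$ was arbitrary, $U\subseteq A_i$.

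Now for any one such $h$ and $t$, the open set $t^{-1}(U)$ satisfies
\[
1_M\in t^{-1}(U)\subseteq t^{-1}(A_i)\subseteq\ker(\phi).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofA}

We use the same model of the Hawaiian earring group as \cite{CC}, which goes back to \cite{E}. A \emph{word} is a countable totally ordered set of positions, labeled by letters $a_1^{\pm1},a_2^{\pm1},\ldots$ so that each letter appears finitely often. Words are taken up to label-preserving order isomorphism. Under concatenation, with no cancellation, they form a monoid $\W$ whose identity is the empty word. Deleting all letters of index greater than $N$ defines a homomorphism $p_N$ from $\W$ to the monoid $\W_N$ of finite words in $a_1^{\pm1},\ldots,a_N^{\pm1}$.

The \emph{Hawaiian earring group} $\HEG$ is the quotient of $\W$ in which $W$ and $W'$ are identified when $p_N(W)$ and $p_N(W')$ have the same free reduction for every $N$. Its subgroup $\HEG^N$ is the image of
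\[
\W^N=\{W\in\W\mid p_N(W)\text{ is the empty word}\}.
\]

\begin{definition}
A group $G$ is \emph{n-slender} when each homomorphism $\phi:\HEG\to G$ kills some $\HEG^N$.
\end{definition}

Every word is a finite concatenation of letters of index at most $N$ and members of $\W^N$. So $\phi$ kills $\HEG^N$ exactly when it factors through the retraction, induced by $p_N$, onto the free group on $a_1,\ldots,a_N$.

\begin{lemma}\label{words}
The monoid $\W$ has a completely metrizable monoid topology in which the sets $\W^N$ form a neighborhood base at the identity.
\end{lemma}

\begin{proof}
Make each $\W_N$ discrete. The inverse limit
\[
L=\Bigl\{(w_N)_N\in\prod_{N\in\N}\W_N\Bigm| p_N(w_{N+1})=w_N\text{ for all }N\Bigr\}
\]
is a closed submonoid of the product, so it is a completely metrizable topological monoid. The conditions ``$w_N$ is empty'' define a neighborhood base at its identity. It remains to see that the homomorphism $W\mapsto(p_N(W))_N$ from $\W$ to $L$ is bijective. Given $(w_N)_N\in L$, identify $w_N$ with the restriction of $w_{N+1}$ to its letters of index at most $N$. The union of this chain of finite labeled orders is a word $W$ with $p_N(W)=w_N$ for all $N$. It is the only one, since any word is the union of its restrictions $p_N(W)$.
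\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A subgroup containing a neighborhood of the identity is open, so Theorem \ref{monoid} shows that $G$ is cm-slender and lcH-slender. Given $\phi:\HEG\to G$, apply Theorem \ref{monoid} to the composite $\W\to\HEG\to G$, using the topology of Lemma \ref{words}. The composite kills some $\W^N$, so $\phi$ kills $\HEG^N$.
\end{proof}

\section{Conclusion}\label{conclusion}

The completeness or local compactness of $M$ entered only through Lemma \ref{baire}. The second case of that lemma works for any \v{C}ech-complete $Y$, that is, any $G_\delta$ subset of a compact Hausdorff space $Y^+$. If $M$ is \v{C}ech-complete then so is $M\times T$. Theorem \ref{monoid} therefore holds for all \v{C}ech-complete monoids, and in particular a homomorphism from a \v{C}ech-complete group to a group with a limiting sequence pair has open kernel.

The passage from groups to monoids is what makes n-slenderness a special case. It is not a formal consequence of cm-slenderness: the group $\HEG$ is cm-slender \cite[Section 2]{CK}, while its identity map shows that it is not n-slender. By Lemma \ref{words}, a group satisfying the conclusion of Theorem \ref{monoid} for all completely metrizable monoids has both properties. We do not know whether the converse holds.

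\begin{question}
Suppose $G$ is n-slender and cm-slender. Must every homomorphism from a completely metrizable monoid to $G$ be trivial on a neighborhood of the identity?
\end{question}

\end{document}
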